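\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nb}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\fb}{\bar{f}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Boundary control under curvature bounds]{A short proof of boundary controllability for waves on Lorentzian manifolds with curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jena and Shao showed that, on a Lorentzian manifold of small curvature, wave equations with arbitrary smooth lower-order terms can be controlled from a part of the boundary lying in, or arbitrarily near, the exterior of a null cone.
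We give a short proof of their theorem, with the same control regions.
The geometry reduces to two variations of a radial geodesic and one inequality for null vectors.
The analysis reduces to a classical Carleman estimate with a nondegenerate weight.
A single system of normal coordinates suffices, even when the vertex of the cone lies in the domain.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the \emph{boundary controllability} theorem of Jena and Shao \cite{JS} for waves on \emph{time-dependent Lorentzian backgrounds}.

Let $(\mc M, g)$ be a smooth Lorentzian manifold of dimension $n+1$ and signature $(-,+,\dots,+)$, with connection $\nb$, curvature $R$ and wave operator $\square = g^{\alpha\beta}\nb_{\alpha\beta}$.
Let $\mc U \subset \mc M$ be open, with smooth timelike boundary and outward unit normal $\mc N$.
Let $\mc V_-$ and $\mc V_+$ be spacelike cross-sections of $\bar{\mc U}$, with future unit normal $\nn$.
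We write $Q$ for the closed part of $\bar{\mc U}$ between them, and $\Sigma := Q \cap \partial\mc U$.
Given a smooth real vector field $\mc X$ and potential $q$ on $Q$, and a set $\Gamma \subseteq \Sigma$, consider
\begin{equation}\label{eq.control}
\begin{cases}
\square y + \mc X y + q y = 0 & \text{in } Q, \\
y = F \mathbf 1_\Gamma & \text{on } \Sigma, \\
(y, \nn y) = (y_0^-, y_1^-) & \text{on } \mc V_-.
\end{cases}
\end{equation}
We call \eqref{eq.control} \emph{exactly controllable from $\Gamma$} if, for all $(y_0^\pm, y_1^\pm) \in L^2(\mc V_\pm) \times H^{-1}(\mc V_\pm)$, some $F \in L^2(\Gamma)$ makes the solution satisfy $(y, \nn y) = (y_0^+, y_1^+)$ on $\mc V_+$.%
\footnote{Replacing $\nn$ by another smooth field transversal to $\mc V_\pm$ changes the data by an automorphism of $L^2 \times H^{-1}$, so it gives the same notion.}

By duality, this is a question about the adjoint problem
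\begin{equation}\label{eq.adjoint}
\mc P u := \square u - \mc X u + (q - \dv \mc X) u = 0 \quad \text{in } Q, \qquad u|_\Sigma = 0.
\end{equation}
Its finite-energy solutions must be shown to satisfy the \emph{observability inequality}
\begin{equation}\label{eq.obs}
\mc E_\pm(u) \leq C \|\mc N u\|_{L^2(\Gamma)}, \qquad \mc E_\pm(u) := \|(u, \nn u)\|_{H^1(\mc V_\pm) \times L^2(\mc V_\pm)}.
\end{equation}

\subsection{Literature}

We mention only the work closest to our argument; see \cite{JS, Shao} for wider surveys.

\emph{Microlocal methods} give observability under the geometric control condition \cite{BLR}, but they need a separate unique continuation theorem.
For smooth time-dependent coefficients this is a real obstacle.
Liao, L\"u and Zhang \cite{LLZ} recently showed that the condition does not imply internal observability for all such potentials.

\emph{Carleman estimates} apply to such coefficients once a pseudoconvex weight is available \cite[Chapter 28]{Hor4}.
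The passage from a weight to observability, through a cutoff and an energy estimate, is classical; see Kazemi and Klibanov \cite{KK} and the general theory of Tataru \cite{Tat}.
So is the use of two weights to avoid a critical point \cite{LTZ, BMO}.
We claim no novelty for these steps, although we prove what we need of them.

Shao \cite{Shao} obtained control regions outside a null cone in Minkowski spacetime, using a Carleman weight that vanishes on the cone.
Jena and Shao \cite{JS} extended this to curved backgrounds.
The theorem below, the function $\fb$ on which its proof rests, and the use of radially parallel frames are all due to them.
We know of no other proof of their theorem.

Alexakis, Feizmohammadi and Oksanen \cite{AFO1, AFO2} proved unique continuation in the exterior of a null cone under one-sided curvature bounds.
In \cite{AFO2} they test pseudoconvexity on null vectors and then apply H\"ormander's classical theorem.
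They also use the exponential of a time function, as a conformal factor, to make a weak convexity condition strict.
We borrow both ideas, in the second case perturbing the weight instead of the metric.

\subsection{Main result}

We work in the setting of \cite{JS}.

\begin{assumption}\label{ass.main}
Fix $p \in \mc M$ and $r_0 > 0$, and suppose the following.
\begin{enumerate}
\item $\mc M$ is geodesically star-shaped about $p$, so that $\exp_p$ is a diffeomorphism from a star-shaped open set onto $\mc M$.
In the normal coordinates $(t = x^0, x^1, \dots, x^n)$ of an orthonormal basis $e_0, \dots, e_n$ of $T_p \mc M$, put
\[
r^2 := (x^1)^2 + \dots + (x^n)^2, \qquad f := \tfrac14 (r^2 - t^2), \qquad \mc D := \{ f > 0 \}.
\]
\item $\mc U \cap \mc D \subseteq \{ r < r_0 \}$.
\item The cross-sections are the level sets $\mc V_\pm = \{\tau = \tau_\pm\}$ of a smooth function $\tau$ with timelike gradient, and $Q \simeq [\tau_-, \tau_+] \times \mc V_-$ is compact.
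\item $\mc V_-$ and $\mc V_+$ lie to the past and to the future of $\bar{\mc U} \cap \bar{\mc D}$.
That is, this set is contained in $Q$, and $\pm t > r$ on $\mc V_\pm$.%
\footnote{We take $e_0$ to be future-directed. By the Gauss lemma, $\{t > r\}$ is then the interior of the future cone of $p$, which no future-directed timelike curve can leave. The case of $\{t < -r\}$ is symmetric.}
\end{enumerate}
\end{assumption}

Let $E_0, \dots, E_n$ be the parallel transports of $e_0, \dots, e_n$ along the geodesics from $p$.
Let $|\cdot|$ be the Riemannian norm for which this frame is orthonormal; tensors carry the corresponding operator norms.
Finally, put $S := x^\alpha \partial_\alpha$ and, on $\mc D$, $E_\rho := S/r$.

\begin{theorem}[Jena--Shao]\label{thm.main}
Let Assumption \ref{ass.main} hold, let $0 < \ve \leq \frac12$, and put $\delta := \frac1{100}$.
Suppose that on $\mc D \cap \{r < r_0\}$, for all vectors with $|X|, |Y|, |Z| \leq 1$,
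\begin{equation}\label{eq.curv}
|R(E_\rho, X, Y, Z)| \leq \frac{\ve\delta}{r_0^2}, \qquad |\nb_Z R(E_\rho, X, E_\rho, Y)| \leq \frac{\delta}{r_0^3}.
\end{equation}
Define
\[
\Gamma_+ := \partial\mc U \cap \mc D \cap \Big\{ \mc N \Big( \frac{f}{1 - \ve r_0^{-2} t^2} \Big) > 0 \Big\}.
\]
\begin{itemize}
\item[(a)] If $p \notin \bar{\mc U}$, then \eqref{eq.control} is exactly controllable from $\Gamma_+$.
\item[(b)] If $p \in \bar{\mc U}$, then \eqref{eq.control} is exactly controllable from every relatively open $\Gamma \subseteq \Sigma$ that contains $\bar\Gamma_+$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains Theorem 1.3 of \cite{JS} and its precise forms, Theorems 5.7 and 5.8 (in the numbering of the arXiv version), with $\ve_0 = \ve$.
There, \eqref{eq.curv} is assumed with a constant $\mc C_\dagger$ in place of $\delta$, for $X, Y, Z$ in a frame $\{E_\rho, E_0, E_A\}$.
The $n-1$ vectors $E_A$ are orthonormal and orthogonal to $E_\rho$ and $E_0$.
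Since $E_\rho - \frac tr E_0$ completes $\{E_0, E_A\}$ to an orthonormal basis, the coefficients of any $X$ in that frame have absolute values summing to at most $\sqrt{n+4}\,|X|$.
So one can take $\mc C_\dagger = \delta (n+4)^{-3/2}$.
If the bounds hold for every choice of the $E_A$, one of them suffices for each vector, and $\mc C_\dagger = 6^{-3/2}\delta$ works in all dimensions.
\end{remark}

\subsection{Key features}

The proof in \cite{JS} goes through a Carleman estimate that is uniform up to the null cone, where both the weight and the adapted frame degenerate.
That requires tracking the rate of degeneration of every frame component of $\nb^2 f$, $\nb^3 f$ and $\nb^2 t^2$, and cancellations in the zero-order terms.
Controllability needs none of this.
We neither use nor reprove that estimate, which remains of independent interest.

In case (b), we also dispense with the hypothesis that $\mc M$ be star-shaped about the points near $p$.
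In \cite{JS} the centre is moved to such points, whose control regions must stay within $\Gamma$.
Continuity guarantees this when $\Gamma$ also contains the points of $\partial\mc U \cap \bar{\mc D}$ at which the normal derivative defining $\Gamma_+$ vanishes, and these need not lie in $\bar\Gamma_+$.
Our argument keeps the centre fixed and covers every neighbourhood of $\bar\Gamma_+$.

\subsection{Ideas of the proof}

Take $r_0 = 1$, and put $\fb := f/(1 - \ve t^2)$ and $\Pi := \nb^2 f - \frac12 g$.
For pseudoconvexity, the gain from the factor $1 - \ve t^2$ is of size $\ve f$, which vanishes on the cone.
So the curvature error $\Pi(X,X)$ must also be $O(f)$ for null $X$ tangent to the level sets.

This follows from linear algebra.
Since $\Pi$ annihilates $S$, we may replace $X$ by $S - tX$.
If the $E_0$-component of $X$ is $1$, this vector is purely spatial, so its squared norm equals its Lorentzian square $4f - 4t\,Xf$.
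The factor $f$ thus appears by itself, and crude bounds on $\Pi$ and $\nb^2 t$ are enough.

The functions $\fb - c$, for $c > 0$, are then ordinary Carleman weights.
Every point of $\{t = 0\}$ other than $p$ lies where one of them is positive, which proves (a).
For (b) we need one more weight, positive at $p$.
We obtain it by adding to $\fb$ a small multiple of a function that is very convex in null directions.

\subsection{Outline}

\begin{itemize}
\item Section \ref{sec.hf} bounds $\Pi$ and $\nb^2 t$ by means of Jacobi fields.
\item Section \ref{sec.pc} constructs the weights.
\item Section \ref{sec.ce} proves the Carleman estimate.
\item Section \ref{sec.end} deduces observability and Theorem \ref{thm.main}.
\end{itemize}
Besides textbook geometry, we quote only Finsler's lemma on quadratic forms and the well-posedness of the Dirichlet problem.

\section{The hyperquadric function}\label{sec.hf}

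From now on we assume the hypotheses of Theorem \ref{thm.main}.
Replacing $g$ by $r_0^{-2} g$, we take $r_0 = 1$, so that $|t| < r \leq 1$ on $Q \cap \mc D$.
The letter $C$ denotes constants that may depend on the geometry, on $\Gamma$ and on $\mc P$.

\subsection{Normal coordinates}

Our convention is $R(X,Y) = [\nb_X, \nb_Y] - \nb_{[X,Y]}$.
We write $X^0$ for the $E_0$-component of $X$, and we note that $|X| = \sup_{|Y| = 1} g(X,Y)$.
Along a geodesic from $p$, tangent spaces are identified with $T_p\mc M$ by parallel transport.

The vector $S$ at $\exp_p x$ is the final velocity of the geodesic with initial velocity $x$.
Its components in the frame $E_0, \dots, E_n$ are therefore $(t, x^1, \dots, x^n)$.
By the Gauss lemma \cite[Chapter 5]{ON}, $S = 2\nb f$.
Differentiating the identity $g(S,S) = 4f$ gives
\begin{equation}\label{eq.gauss}
\Pi(S, \cdot) = 0, \qquad \text{where } \Pi := \nb^2 f - \tfrac12 g.
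\end{equation}

\subsection{Estimates for $f$ and $t$}

\begin{proposition}\label{prop.jacobi}
On $Q$ we have $|\Pi| \leq C(r^2 + t^2)$.
On $Q \cap \mc D$ we have, for all vectors $X$,
\begin{equation}\label{eq.jacobi}
|\Pi| \leq 4\ve\delta r^2, \qquad |Xt - X^0| \leq 2\delta |X|, \qquad |\nb^2 t(X,X)| \leq 6\delta |X|^2.
\end{equation}
\end{proposition}

\begin{proof}
Fix $z = \exp_p x$ and $v \in T_p \mc M$.
For $0 \leq s \leq 1$ and small $a$, put
\[
\gamma(s,a) := \exp_p(s(x + av)), \qquad T := \partial_s \gamma, \qquad J := \partial_a\gamma, \qquad K := \nb_J J.
\]
A prime denotes $\nb_T$, and all estimates are at $a = 0$.
Suppose the map $Y \mapsto R(Y,T)T$ has norm at most $k \leq \delta$ along the geodesic.
If
\[
Y'' + R(Y,T)T = G, \qquad Y(0) = Y'(0) = 0,
\]
then $\sup|Y''| \leq \sup|G| + \frac k2 \sup|Y''|$.
Hence $\sup |Y''| \leq 2 \sup |G|$, and
\begin{equation}\label{eq.ode}
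|Y| \leq \sup|G|, \qquad |Y'| \leq 2\sup|G|.
\end{equation}

\emph{First variation.}
We have $J'' + R(J,T)T = 0$, with $J(0) = 0$ and $J'(0) = v$.
Applying \eqref{eq.ode} to $Y = J - sv$, for which $G = -sR(v,T)T$, gives
\begin{equation}\label{eq.J}
|J - sv| \leq k|v|, \qquad |J' - v| \leq 2k|v|.
\end{equation}
The vector $X := J(1)$ is an arbitrary vector at $z$, with coordinate components $v$.
Thus $Xt = v^0$ and $|v| \leq (1-k)^{-1}|X|$.
Since $S = sT$ along $\gamma$, we have $\nb_X S = J'(1)$, that is, $2\Pi(X, \cdot) = g(J'(1) - J(1), \cdot)$.
Now \eqref{eq.J} yields
\[
|\Pi| \leq 2k, \qquad |Xt - X^0| \leq 2k|X|.
\]

For $z$ near $p$ we can take $k = C(r^2 + t^2)$, and the first claim follows since $Q$ is compact.
For $z \in Q \cap \mc D$ we have $T = r(z) E_\rho$ and $|T| \leq \sqrt2\, r(z)$.
By \eqref{eq.curv} we can then take $k = 2\ve\delta\, r(z)^2 \leq \delta$, which proves the first two bounds in \eqref{eq.jacobi}.

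\emph{Second variation.}
Let $z \in Q \cap \mc D$.
Commuting derivatives, and using $\nb_J T = J'$, gives
\begin{align*}
\nb_J J'' &= K'' + (\nb_T R)(J,T)J + R(J',T)J + 2R(J,T)J', \\
\nb_J (R(J,T)T) &= R(K,T)T + (\nb_J R)(J,T)T + R(J,J')T + R(J,T)J'.
\end{align*}
The left sides sum to zero.
By the first Bianchi identity, we obtain
\[
K'' + R(K,T)T = -(\nb_J R)(J,T)T - (\nb_T R)(J,T)J - 4R(J,T)J'.
\]
Also $K(0) = K'(0) = 0$, because $\gamma(0,a) = p$ and $J'(0) = v$ for every $a$.
The second Bianchi identity gives
\[
\nb_T R(J,T,J,W) = -\nb_J R(J,T,W,T) - \nb_W R(J,T,T,J).
\]
So by \eqref{eq.curv} the three source terms are at most $\delta|J|^2$, $2\delta|J|^2$ and $4\ve\delta|J||J'|$.
From \eqref{eq.ode} and \eqref{eq.J}, we get $|K(1)| \leq 5\delta(1 + 2\delta)^2|v|^2$.

Finally, $t \circ \gamma$ is affine in $a$, so $\nb^2 t(X,X) = -dt(K(1))$.
Since $|dt| \leq (1-\delta)^{-1}$,
\[
|\nb^2 t(X,X)| \leq 5\delta (1 + 2\delta)^2 (1 - \delta)^{-3} |X|^2 \leq 6\delta|X|^2. \qedhere
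\]
\end{proof}

\section{Pseudoconvexity}\label{sec.pc}

Let $\eta$ be a smooth positive function of $t$ that equals $1 - \ve t^2$ for $|t| \leq 1$.
Put
\[
\fb := f/\eta, \qquad \fb_\pm := \max(\pm\fb, 0).
\]
Then $\Gamma_+ = \Sigma \cap \mc D \cap \{\mc N\fb > 0\}$.
We call a null vector $X$ \emph{normalised} if $X^0 = 1$, in which case $|X|^2 = 2$.
The weights we are looking for are the following.

\begin{definition}\label{def.adm}
A function $\psi \in C^\infty(Q)$ is \emph{$\Gamma$-admissible} if $\psi < 0$ on $\mc V_\pm$ and if, on the set $\{\psi \geq 0\}$:
\begin{itemize}
\item[(i)] $\nb^2\psi(X,X) > 0$ for every normalised null $X$ with $X\psi = 0$;
\item[(ii)] $\mc N\psi \leq 0$ on $\Sigma \setminus \Gamma$;
\item[(iii)] $d\psi \neq 0$.
\end{itemize}
\end{definition}

\subsection{Shifted hyperquadrics}

\begin{proposition}\label{prop.pc}
On $Q$, every normalised null vector $X$ satisfies
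\begin{equation}\label{eq.pc}
\nb^2\fb(X,X) \geq \tfrac12\ve\fb_+ - C(\fb_- + |X\fb|).
\end{equation}
\end{proposition}

\begin{proof}
The vector $W := S - tX$ has $W^0 = 0$, so $|W|^2 = g(W,W) = 4f - 4t\,Xf$.
By \eqref{eq.gauss}, $\Pi(W,W) = t^2\,\Pi(X,X)$.
This gives the key inequality
\begin{equation}\label{eq.key}
t^2 |\Pi(X,X)| \leq 4|\Pi| (f - t\,Xf).
\end{equation}
Next, differentiating $f = \eta\fb$ twice and using $g(X,X) = 0$ gives
\begin{equation}\label{eq.product}
\eta\,\nb^2\fb(X,X) = \Pi(X,X) - \fb\,\nb^2\eta(X,X) - 2\,X\eta\,X\fb.
\end{equation}

Suppose first that $f \leq 0$.
Then $r \leq |t|$, so $|\Pi| \leq Ct^2$.
By \eqref{eq.key}, or trivially if $t = 0$,
\[
|\Pi(X,X)| \leq C|Xf| \leq C(\fb_- + |X\fb|).
\]
Now \eqref{eq.pc} follows from \eqref{eq.product}.

Suppose instead that $f > 0$, so that $\frac12 \leq \eta \leq 1$.
By \eqref{eq.jacobi} we have $|Xt - 1| \leq 0.03$.
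Hence $|X\eta| \leq 2$ and
\[
-\nb^2\eta(X,X) = 2\ve\big[(Xt)^2 + t\,\nb^2 t(X,X)\big] \geq 2\ve\big[0.97^2 - 12\delta\big] \geq \tfrac32\ve.
\]
Adding $4f|\Pi(X,X)| \leq 8f|\Pi|$ to \eqref{eq.key} gives $r^2|\Pi(X,X)| \leq 4|\Pi|(3f + |Xf|)$.
Since $f \leq \fb$ and $|Xf| \leq 2\fb + |X\fb|$, the bound on $\Pi$ in \eqref{eq.jacobi} yields
\[
|\Pi(X,X)| \leq 16\ve\delta(5\fb + |X\fb|) \leq \tfrac45\ve\fb + |X\fb|.
\]
The right side of \eqref{eq.product} is therefore at least $\frac7{10}\ve\fb - 5|X\fb|$, which proves \eqref{eq.pc}.
\end{proof}

On $Q \cap \mc D$ we have $S\fb = 2f/\eta^2 > 0$, and where $f = 0$ we have $d\fb = df/\eta$.
Hence
\begin{equation}\label{eq.crit}
d\fb \neq 0 \quad \text{on } (Q \cap \bar{\mc D}) \setminus \{p\}.
\end{equation}

\begin{proposition}\label{prop.ext}
For every $c > 0$, the function $\fb - c$ is $\Gamma_+$-admissible.
\end{proposition}

\begin{proof}
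We have $\fb < 0$ on $\mc V_\pm$.
Conditions (i), (ii) and (iii) follow from \eqref{eq.pc}, the definition of $\Gamma_+$, and \eqref{eq.crit}, respectively.
\end{proof}

\subsection{A weight that is positive at the vertex}

This subsection is needed only for Theorem \ref{thm.main}(b).
We suppose that $p \in \bar{\mc U}$, and that $\Gamma \supseteq \bar\Gamma_+$ is open in $\Sigma$.
We first extend the sign condition on $\mc N\fb$, with a controlled error, to the inside of the cone.

\begin{lemma}\label{lem.bdry}
On $\Sigma \setminus \Gamma$ we have $\mc N\fb \leq C\fb_-$.
\end{lemma}

\begin{proof}
By compactness, it suffices to argue near each $z \in \Sigma \setminus \Gamma$.
Put $h := \mc N\fb$.
Since $z \notin \bar\Gamma_+$, we have $h \leq 0$ on the closure of $\Sigma \cap \{\fb > 0\}$ near $z$.
This settles the case $\fb(z) > 0$, and the case $\fb(z) < 0$ is trivial.

If $\fb(z) = 0$ and $z \neq p$, then $\nb\fb(z)$ is null and nonzero, so it is not a multiple of $\mc N$.
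Thus $\fb$ can serve as a coordinate on $\Sigma$ near $z$, and the mean value theorem gives the claim.

If $z = p$, then $\nb\fb = 0$ and $\nb^2\fb = \frac12 g$ at $z$.
It follows that $h$ and its differential on $\Sigma$ vanish at $p$.
The Morse lemma also gives coordinates $(y_0, y') \in \mathbb R \times \mathbb R^{n-1}$ on $\Sigma$ in which $\fb = |y'|^2 - y_0^2$.
In these coordinates $|dh| \leq C|y|$.
For $n = 1$ we get $h \leq Cy_0^2 = C\fb_-$.
For $n \geq 2$ we have $h \leq 0$ where $|y'| \geq |y_0|$.
If $|y'| < |y_0|$, comparison with a nearest point of the sphere $|y'| = |y_0|$, at fixed $y_0$, gives $h \leq C|y_0|(|y_0| - |y'|) \leq C\fb_-$.
\end{proof}

The next function absorbs the errors in both Proposition \ref{prop.pc} and Lemma \ref{lem.bdry}.

\begin{lemma}\label{lem.omega}
For every $A > 0$ there is a positive $\omega \in C^\infty(Q)$ such that $\omega(p) = 2$, $g(\nb\omega, \nb\omega)(p) > 0$, and
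\[
\nb^2\omega(X,X) > A(\omega + |X\omega|) \ \text{ for all normalised null } X, \qquad \mc N\omega \leq -A\omega \ \text{ on } \Sigma.
\]
\end{lemma}

\begin{proof}
Choose $\varrho \in C^\infty(Q)$, positive off $\Sigma$, with $\varrho = 0$ and $\nb\varrho = -\mc N$ on $\Sigma$.
We may assume that $\nb\varrho(p)$ is nonzero and spacelike.
This is automatic if $p \in \Sigma$, and otherwise we take $\varrho = 1 + x^1$ near $p$.

We first adapt the time function to the boundary.
Extend $\mc N\tau$ to some $\beta \in C^\infty(Q)$, and put $\sigma := \tau + \ell\beta(1 - e^{-\varrho/\ell})$ for $\ell > 0$.
Then
\[
\mc N\sigma = 0 \ \text{ on } \Sigma, \qquad \nb\sigma = \nb\tau + e^{-\varrho/\ell}\beta\,\nb\varrho + O(\ell) \ \text{ on } Q.
\]
For $0 \leq \theta \leq 1$, the vector $\nb\tau + \theta\beta\nb\varrho$ has Lorentzian square $g(\nb\tau,\nb\tau) - \theta(2 - \theta)\beta^2 < 0$ on $\Sigma$.
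So it is uniformly timelike on a neighbourhood of $\Sigma$.
Outside that neighbourhood, $e^{-\varrho/\ell} \to 0$ uniformly as $\ell \to 0$.
We can therefore fix $\ell$ so that $\nb\sigma$ is timelike on $Q$.

Now fix $\mu > 0$ so small that both functions $\sigma_\pm := \mu\varrho \pm \sigma$ have timelike gradient, and add constants to make $\sigma_\pm(p) = 0$.
Put $\omega_\pm := e^{\lambda\sigma_\pm}$ and $\omega := \omega_+ + \omega_-$.
Then $\nb\omega(p) = 2\lambda\mu\nb\varrho(p)$, and $\mc N\omega = -\lambda\mu\omega$ on $\Sigma$.
Moreover,
\[
X\omega_\pm = \lambda\omega_\pm X\sigma_\pm, \qquad \nb^2\omega_\pm(X,X) = \omega_\pm\big[\lambda^2(X\sigma_\pm)^2 + \lambda\nb^2\sigma_\pm(X,X)\big].
\]
On the compact set of normalised null vectors, $X\sigma_\pm$ never vanishes.
So every large $\lambda$ works.
\end{proof}

\begin{proposition}\label{prop.int}
There is a $\Gamma$-admissible $\psi$ with $\psi(p) > 0$.
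\end{proposition}

\begin{proof}
Let $A$ exceed the constants in Proposition \ref{prop.pc} and Lemma \ref{lem.bdry}, and take $\omega$ from Lemma \ref{lem.omega}.
Put $\xi := \nb\omega(p)$ and $m := g(\xi,\xi) > 0$.
For small $\kappa > 0$, define
\[
\psi := \fb + \kappa(\omega - 2) + \tfrac12 m\kappa^2.
\]
Then $\psi(p) > 0$ and $\psi < 0$ on $\mc V_\pm$.
Also $\psi \leq \fb + \kappa\omega$, so $\fb_- \leq \kappa\omega$ on $\{\psi \geq 0\}$.

On this set, a normalised null $X$ with $X\psi = 0$ has $|X\fb| = \kappa|X\omega|$.
By \eqref{eq.pc},
\[
\nb^2\psi(X,X) \geq \kappa\big[\nb^2\omega(X,X) - A(\omega + |X\omega|)\big] > 0.
\]
At its points in $\Sigma \setminus \Gamma$, Lemma \ref{lem.bdry} gives $\mc N\psi \leq \kappa(A\omega + \mc N\omega) \leq 0$.
This proves (i) and (ii).

Suppose that (iii) fails for a sequence $\kappa \to 0$, at points with normal coordinates $x_\kappa$.
Any limit of these points has $\fb \geq 0$ and $d\fb = 0$, so $x_\kappa \to 0$ by \eqref{eq.crit}.
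Near $p$,
\[
\fb = \tfrac14 g_p(x,x) + O(|x|^4), \qquad \omega - 2 = g_p(\xi, x) + O(|x|^2),
\]
and these expansions can be differentiated.
The equation $d\psi = 0$ thus forces $x_\kappa = -2\kappa\xi + O(\kappa^2)$.
But then
\[
\psi(x_\kappa) = \big(1 - 2 + \tfrac12\big) m\kappa^2 + O(\kappa^3) < 0,
\]
a contradiction.
\end{proof}

\section{Carleman estimate}\label{sec.ce}

The following estimate is of classical type \cite{Hor4, Tat}.
We include the proof because we need the boundary term under the non-strict sign condition (ii).

\begin{theorem}\label{thm.carleman}
Let $\psi$ be $\Gamma$-admissible.
There are $\lambda, C > 0$ and $s_0 \geq 1$ such that, with $\Phi := e^{\lambda\psi}$,
\begin{equation}\label{eq.carleman}
\int_Q e^{2s\Phi}\big(|du|^2 + s^2u^2\big) \leq \frac Cs\int_Q e^{2s\Phi}(\mc Pu)^2 + C\int_\Gamma e^{2s\Phi}(\mc Nu)^2
\end{equation}
for all $s \geq s_0$ and all $u \in C^\infty(Q)$ that vanish on $\Sigma$ and on $\{\psi < 0\}$.
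\end{theorem}

\subsection{Preliminary estimates}

Finsler's lemma \cite{Fin} concerns two real quadratic forms $H$ and $g$ on a finite-dimensional space.
It states that if $H$ is positive on the nonzero null vectors of $g$, then $H - hg$ is positive definite for some $h \in \mathbb R$.

\begin{lemma}\label{lem.convex}
There are $\lambda > 0$ and $h \in C^\infty(Q)$ such that, on $\{\psi \geq 0\}$, the form $\nb^2\Phi - hg$ is positive definite and $(\nb^2\Phi + hg)(\nb\Phi, \nb\Phi) > 0$.
\end{lemma}

\begin{proof}
We work on the compact set $\{\psi \geq 0\}$.
By (i), there is $\lambda_0 > 0$ for which $\nb^2\psi + \lambda_0\,d\psi^2$ is positive on all nonzero null vectors.
Finsler's lemma and a partition of unity give a smooth $h_0$ such that
\[
H_0 := \nb^2\psi + \lambda_0\,d\psi^2 - h_0 g
\]
is positive definite.
Take $\lambda > \lambda_0$, and put $h := \lambda\Phi h_0$ and $b := g(\nb\psi,\nb\psi)$.
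Then
\begin{align*}
\nb^2\Phi - hg &= \lambda\Phi\big[H_0 + (\lambda - \lambda_0)\,d\psi^2\big], \\
(\nb^2\Phi + hg)(\nb\Phi,\nb\Phi) &= (\lambda\Phi)^3\big[H_0(\nb\psi,\nb\psi) + (\lambda - \lambda_0)b^2 + 2h_0 b\big].
\end{align*}
The first form is positive definite.
The second bracket is at least $H_0(\nb\psi,\nb\psi) - h_0^2/(\lambda - \lambda_0)$, which is positive for large $\lambda$ by (iii).
\end{proof}

\subsection{Derivation of the estimate}

\begin{proof}[Proof of Theorem \ref{thm.carleman}]
Take $\lambda$ and $h$ from Lemma \ref{lem.convex}.
Put $v := e^{s\Phi}u$, $Z := \nb\Phi$ and $w := \frac12\square\Phi - h$, and define
\[
\mc Av := \square v + s^2 g(Z,Z)v, \qquad \mc Bv := Zv + wv.
\]
Then $e^{s\Phi}\square u + 2shv = \mc Av - 2s\mc Bv$.
Since $(a - b)^2 \geq -4ab$,
\begin{equation}\label{eq.square}
-\mc Av\,\mc Bv \leq \frac1{8s}\big(e^{s\Phi}\square u + 2shv\big)^2 \leq \frac1{4s}e^{2s\Phi}(\square u)^2 + sh^2v^2.
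\end{equation}
Consider the vector field
\[
W := (\mc Bv)\nb v - \tfrac12 g(\nb v,\nb v)Z + \tfrac12 v^2\big(s^2 g(Z,Z)Z - \nb w\big).
\]
The product rule gives
\[
\dv W = \mc Av\,\mc Bv + (\nb^2\Phi - hg)(\nb v,\nb v) + s^2(\nb^2\Phi + hg)(Z,Z)\,v^2 - \tfrac12(\square w)v^2.
\]

The field $W$ vanishes on $\{\psi < 0\}$, and in particular near $\mc V_\pm$.
On $\Sigma$ we have $v = 0$ and $\nb v = (\mc Nv)\mc N$, so
\[
g(W,\mc N) = \tfrac12\,\mc N\Phi\,(\mc Nv)^2 = \tfrac12\lambda\Phi\,\mc N\psi\; e^{2s\Phi}(\mc Nu)^2.
\]
By (ii), this is nonpositive off $\Gamma$.
The divergence theorem, Lemma \ref{lem.convex} and \eqref{eq.square} now give, for $s \geq 1$,
\[
\int_Q\big(|dv|^2 + s^2v^2\big) \leq \frac Cs\int_Q e^{2s\Phi}(\square u)^2 + Cs\int_Q v^2 + C\int_\Gamma e^{2s\Phi}(\mc Nu)^2.
\]
The left side controls that of \eqref{eq.carleman}, because $e^{s\Phi}|du| \leq |dv| + Cs|v|$.
Finally, $|\square u| \leq |\mc Pu| + C(|du| + |u|)$, and for large $s$ the lower-order terms are absorbed.
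\end{proof}

\section{Conclusion}\label{sec.end}

We use the standard theory of the Dirichlet problem \cite[Section 24.1]{Hor3}, \cite{LLT}, in the following form.
Given $G \in L^2(Q)$ and Cauchy data in $H_0^1 \times L^2$ on either $\mc V_-$ or $\mc V_+$, the problem $\mc Pu = G$, $u|_\Sigma = 0$ has a unique finite-energy solution.
It satisfies
\begin{equation}\label{eq.energy}
\|u\|_{H^1(Q)} + \|\mc Nu\|_{L^2(\Sigma)} + \max_\pm\mc E_\pm(u) \leq C\Big(\min_\pm\mc E_\pm(u) + \|G\|_{L^2(Q)}\Big).
\end{equation}
If $G = 0$ and the data are smooth and supported away from $\Sigma$, then $u \in C^\infty(Q)$.

\subsection{Observability}

\begin{proposition}\label{prop.obs}
Let $\psi_1, \dots, \psi_k$ be $\Gamma$-admissible, and suppose that the sets $\{\psi_j > 0\}$ cover $Q \cap \{t = 0\}$.
Then \eqref{eq.obs} holds for every finite-energy solution of \eqref{eq.adjoint}.
\end{proposition}

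\begin{proof}
By \eqref{eq.energy} and density, we may assume that $u$ is smooth.
By compactness, there are $\alpha, b > 0$ such that the sets $\{\psi_j \geq 2b\}$ cover $Q_\alpha := Q \cap \{|t| \leq \alpha\}$, and $\pm t > \alpha$ on $\mc V_\pm$.

Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,-\alpha]$ and to $1$ on $[\alpha,\infty)$.
The function $\chi_0(t)u$ vanishes near $\mc V_-$ and equals $u$ near $\mc V_+$.
Also, $\mc P(\chi_0(t)u) = [\mc P,\chi_0(t)]u$ is of first order in $u$ and is supported in $Q_\alpha$.
So \eqref{eq.energy} gives
\begin{equation}\label{eq.slab}
\mc E_+(u) \leq C\|u\|_{H^1(Q_\alpha)} \leq C\sum_j\|u\|_{H^1(\psi_j \geq 2b)}.
\end{equation}

Next let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[b,\infty)$.
For $\psi = \psi_j$, apply Theorem \ref{thm.carleman} to $\chi(\psi)u$.
The term $\mc P(\chi(\psi)u)$ is bounded by $C(|du| + |u|)$ and is supported in $\{0 \leq \psi \leq b\}$, where $\Phi \leq e^{\lambda b}$.
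On $\{\psi \geq 2b\}$ we have $\Phi \geq e^{2\lambda b}$.
With $\nu := e^{2\lambda b} - e^{\lambda b} > 0$ and $C$ independent of $s$, we obtain for large $s$
\begin{equation}\label{eq.interp}
\|u\|_{H^1(\psi \geq 2b)} \leq Ce^{-\nu s}\|u\|_{H^1(\psi \geq 0)} + Ce^{Cs}\|\mc Nu\|_{L^2(\Gamma)}.
\end{equation}

Insert \eqref{eq.interp} into \eqref{eq.slab}.
Since $\|u\|_{H^1(Q)} \leq C\mc E_+(u)$, the first terms on the right are absorbed once $s$ is large.
This bounds $\mc E_+(u)$, and \eqref{eq.energy} then bounds $\mc E_-(u)$.
\end{proof}

\begin{theorem}[Exterior observability]\label{thm.ext}
If $p \notin \bar{\mc U}$, then \eqref{eq.obs} holds with $\Gamma = \Gamma_+$.
\end{theorem}

\begin{proof}
The compact set $Q \cap \{t = 0\}$ does not contain $p$, so $\fb > c$ on it for some $c > 0$.
By Proposition \ref{prop.ext}, we can apply Proposition \ref{prop.obs} with the single weight $\fb - c$.%
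\footnote{This case uses only $\pm t \geq r$ on $\mc V_\pm$, so the cross-sections may touch the cone.}
\end{proof}

\begin{theorem}[Interior observability]\label{thm.int}
If $p \in \bar{\mc U}$, then \eqref{eq.obs} holds for every relatively open $\Gamma \subseteq \Sigma$ that contains $\bar\Gamma_+$.
\end{theorem}

\begin{proof}
Take $\psi$ from Proposition \ref{prop.int}.
The compact set $Q \cap \{t = 0\} \cap \{\psi \leq 0\}$ does not contain $p$, so $\fb > c$ on it for some $c > 0$.
Apply Proposition \ref{prop.obs} with the two weights $\psi$ and $\fb - c$.
\end{proof}

\begin{remark}
The proof of \eqref{eq.interp} uses $u$ only on $\{\psi \geq 0\}$, so it also gives unique continuation outside the cone.
Let $u$ be a smooth solution of $\mc Pu = 0$ on $Q \cap \mc D$, with $u = 0$ on $\Sigma \cap \mc D$ and $\mc Nu = 0$ on $\Gamma_+$.
Taking $\psi = \fb - c$, and letting first $s \to \infty$ and then $b, c \to 0$, shows that $u = 0$ on $Q \cap \mc D$.
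\end{remark}

\subsection{Controllability}

The last step is the usual duality argument \cite{Lions}.

\begin{proof}[Proof of Theorem \ref{thm.main}]
In case (a) put $\Gamma := \Gamma_+$.
For a finite-energy solution $u$ of \eqref{eq.adjoint}, define
\[
B_\pm(u) := \int_{\mc V_\pm}\big(y_0^\pm\,\nn u - g(\mc X,\nn)\,y_0^\pm u\big) - \langle y_1^\pm, u\rangle_{H^{-1}(\mc V_\pm),\,H_0^1(\mc V_\pm)}.
\]
Solutions of \eqref{eq.control} are defined by transposition, that is, by Green's formula.
In particular, the solution has final state $(y_0^+, y_1^+)$ exactly when
\begin{equation}\label{eq.dual}
B_+(u) - B_-(u) = \int_\Gamma F\,\mc Nu \qquad \text{for all such } u.
\end{equation}
By Theorem \ref{thm.ext} or \ref{thm.int},
\[
|B_+(u) - B_-(u)| \leq C\big(\mc E_+(u) + \mc E_-(u)\big) \leq C\|\mc Nu\|_{L^2(\Gamma)}.
\]
So $\mc Nu|_\Gamma \mapsto B_+(u) - B_-(u)$ is a well-defined bounded linear functional on a subspace of $L^2(\Gamma)$.
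The Hahn--Banach and Riesz theorems give $F \in L^2(\Gamma)$ satisfying \eqref{eq.dual}.
\end{proof}

\end{document}
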